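\documentclass{article}
\usepackage{amssymb,amsmath,theorem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{example}{Example}
\newenvironment{proof}{\medskip\noindent{\bf Proof. }}{\hfill$\square$\medskip}

\def\R{{\mathbb R}}

\title{\bf A Short Proof of the\\ Discrete Quantitative Nodal Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lov\'asz proved that the positive and negative supports of a $k$-th Laplacian
eigenvector of a graph cannot be cut into more than $k$ pieces in total, each of
weighted edge-expansion less than $(\lambda_{k+1}-\lambda_k)/2$. We prove this
by a one-line computation on the edges leaving a single piece. The same
computation, made for two pieces, gives a slightly stronger inequality.
\end{abstract}

\section{Introduction}

Courant's Nodal Theorem limits the number of regions into which an eigenfunction
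divides a manifold, and Cheeger's Inequality relates the spectral gap to
bottlenecks. For graphs, inequalities of the second kind were proved by Alon and
Milman \cite{AlMi} and Alon \cite{Al}, among others. Nodal theorems for graphs go
back to Fiedler \cite{Fied}; for higher eigenvectors see Duval and Reiner
\cite{DuRe} and Davies, Gladwell, Leydold and Stadler \cite{DGLS}. One version
says that if $y$ is an eigenvector for the $k$-th smallest Laplacian eigenvalue
$\lambda_k$, and $\lambda_k<\lambda_{k+1}$, then the subgraphs induced by the
positive and by the negative entries of $y$ have at most $k$ components between
them.

Lov\'asz \cite{Lov} showed that the components can be replaced by sets whose
expansion is small compared with $\lambda_{k+1}-\lambda_k$. His proof is the only
one we know of. After merging sets until $k+1$ remain, he compresses the shifted
Laplacian to a matrix $B$ on the span of the restrictions of $y$ to these sets.
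From the sign pattern of $B$ he builds a second matrix $C$, shows by rescaling
and diagonal dominance that $C$ and $C-B$ are positive semidefinite, bounds the
largest eigenvalue of $C$, and concludes by interlacing. Such compressions are
also the main tool in Lin's recent unified treatment of nodal domain counts
\cite{Lin}.

The proof below needs no merging, no auxiliary matrices and no semidefiniteness.
We maximize the Rayleigh quotient on the same span, and scale the maximizer $x$
so that $|x_v|\le|y_v|$ at every node $v$, with $x=y$ on one of the sets. The
Laplacian of $x-y$ on that set involves only the edges leaving it, and the
theorem can be read off. We also do without the symmetrized quadratic form
identity on which the proofs of the nodal theorem in \cite{DuRe,DGLS} rest.

The ingredients are old. The test space is Courant's. Scaling by a largest
coordinate is the idea of Gershgorin's theorem, and Lov\'asz uses it for his
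matrix $C$. A difference $x-y$ vanishing on one nodal domain occurs in Davies,
Leydold and Stadler \cite[Lemma 2]{DLS}, in a unique continuation step where $x$
and $y$ are eigenvectors for the same eigenvalue. What we add is the observation
that, for the Rayleigh maximizer, this difference gives the quantitative bound
directly.

\section{The main result}

We use the terminology of \cite{Lov}. Let $H$ be a graph with node weights
$w_u\ge0$. For a set $S$ of nodes, let $w(S)$ be its total weight, and let
$\nabla_H(S)$ be the set of edges $uv$ of $H$ leaving $S$, always written with
$u\in S$ and $v\notin S$. The {\it edge-expansion} of a set of positive weight is
\[
\Psi_{H,w}(S)=\frac1{w(S)}\sum_{uv\in\nabla_H(S)}\sqrt{w_uw_v}\,.
\]
The weighted graph $(H,w)$ is {\it $(a,c)$-partitionable} if its nodes can be
divided into $a$ classes, each of positive weight and of expansion less than $c$.
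It is a {\it $c$-expander} if no set $S$ with $0<w(S)<w(V(H))/2$ has expansion
less than $c$.

Throughout, $G=(V,E)$ is a graph on $n$ nodes, not necessarily connected, and
$\nabla=\nabla_G$. Its Laplacian is given by
$(Lz)_u=\sum_{v:\,uv\in E}(z_u-z_v)$, and has eigenvalues
$\lambda_1\le\dots\le\lambda_n$. For $y\in\R^V$, the subgraphs induced by
$\{u:~y_u>0\}$ and $\{u:~y_u<0\}$ are called $G_y^+$ and $G_y^-$.

The only tool we need is the usual variational principle. If $x$ maximizes
$\langle x,Lx\rangle/\langle x,x\rangle$ among the nonzero vectors of an
$m$-dimensional subspace $U\subseteq\R^V$, and $\mu$ is the maximum, then
\begin{equation}\label{EQ:VAR}
\mu\ge\lambda_m,\qquad\text{and}\qquad
\langle z,Lx\rangle=\mu\langle z,x\rangle\quad\text{for all }z\in U.
\end{equation}
(The inequality holds because $U$ contains a nonzero vector orthogonal to the
first $m-1$ vectors of an orthonormal eigenbasis. The equation says that the
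derivative of the quotient at $x$ in the direction $z$ is zero.)

\begin{theorem}[Lov\'asz]\label{THM:MAIN}
Let $1\le k<n$, let $y\ne0$ satisfy $Ly=\lambda_ky$, and put $w_u=y_u^2$ and
$c=(\lambda_{k+1}-\lambda_k)/2$. If $(G_y^+,w)$ is $(a,c)$-partitionable and
$(G_y^-,w)$ is $(b,c)$-partitionable, then $a+b\le k$.
\end{theorem}

(For $k=n$ the conclusion is trivial, whatever value is given to $c$. An empty
support is allowed, and has no classes.)

\begin{proof}
Let $V_1,\dots,V_m$ be the $m=a+b$ classes, and let $\Psi(V_i)<c$ be the
expansion of $V_i$ in whichever of $G_y^+$, $G_y^-$ contains it. Let $y^i$ agree
with $y$ on $V_i$ and vanish elsewhere. These vectors are nonzero and have
disjoint supports, so they span an $m$-dimensional space. Take
$x=\sum_it_iy^i$ and $\mu$ as in \eqref{EQ:VAR} for this space. Dividing $x$ by a
coefficient of largest absolute value and renumbering, we may assume that $t_1=1$
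and $|t_i|\le1$ for all $i$. Thus $x=y$ on $V_1$, and $|x_v|\le|y_v|$ for all
$v\in V$. Hence
\begin{equation}\label{EQ:MAIN}
(\mu-\lambda_k)\,w(V_1)=\langle y^1,L(x-y)\rangle
=\sum_{uv\in\nabla(V_1)}y_u(y_v-x_v)\le 2\,w(V_1)\Psi(V_1).
\end{equation}
The first equality follows from \eqref{EQ:VAR} and $Ly=\lambda_ky$, as
$\langle y^1,x\rangle=\langle y^1,y\rangle=w(V_1)$. The second holds because
$x-y$ vanishes on $V_1$. For the inequality, each term is at most
$y_uy_v+|y_uy_v|$, which equals $2\sqrt{w_uw_v}$ if $uv$ is an edge of $G_y^+$ or
$G_y^-$, and $0$ otherwise.

So $\lambda_m\le\mu\le\lambda_k+2\Psi(V_1)<\lambda_{k+1}$, and therefore
$m\le k$.
\end{proof}

Taking $k=2$, we recover Lov\'asz's quantitative form of Fiedler's theorem.

\begin{corollary}\label{COR:FIEDLER}
Let $G$ be connected, let $y$ be an eigenvector for $\lambda_2$, and suppose that
$c=(\lambda_3-\lambda_2)/2>0$. With the weights $w_u=y_u^2$, each of $G_y^+$ and
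$G_y^-$ is a $c$-expander.
\end{corollary}

\begin{proof}
Both graphs are nonempty, since $y$ is orthogonal to the constant vectors, and so
both are $(1,c)$-partitionable. Suppose that one of them contains a set with less
than half of its weight and with expansion less than $c$. The complementary set
has the same boundary edges and larger weight, so that graph is
$(2,c)$-partitionable. This contradicts Theorem \ref{THM:MAIN}.
\end{proof}

Lov\'asz also shows that for any partition of the two supports into $k+1$
classes, $\lambda_{k+1}-\lambda_k$ is at most twice the largest expansion, and
at most the sum of all the expansions. The second bound comes from the trace of
his matrix $C$. Our computation yields an inequality that contains both.

\begin{corollary}\label{COR:TWO}
Let $y$ be an eigenvector for $\lambda_k$, and let $w_u=y_u^2$. Partition the node
sets of $G_y^+$ and $G_y^-$ into a total of $m\ge2$ nonempty classes
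$V_1,\dots,V_m$, with expansions $\Psi(V_i)$ in the respective subgraphs. Then
there are indices $p\ne q$ such that
\[
\lambda_m-\lambda_k\le\Psi(V_p)+\Psi(V_q).
\]
\end{corollary}

\begin{proof}
Take $x=\sum_it_iy^i$ and $\mu\ge\lambda_m$ as before. Let $t_p$ be the largest
coefficient, $t_q$ the smallest, and $d=t_p-t_q$. If $d=0$, then $x$ is a multiple
of $y$, so $\mu=\lambda_k$ and any two indices will do. Let $d>0$. Since $x-t_iy$
vanishes on $V_i$, we get as in \eqref{EQ:MAIN} that
\[
t_i(\mu-\lambda_k)\,w(V_i)=\langle y^i,L(x-t_iy)\rangle
=\sum_{uv\in\nabla(V_i)}y_u(t_iy_v-x_v).
\]
A term of this sum is $(t_i-t_j)y_uy_v$ if $v\in V_j$, and $0$ if $y_v=0$. The
factor $t_i-t_j$ lies in $[0,d]$ when $i=p$, and in $[-d,0]$ when $i=q$. Hence
\[
t_p(\mu-\lambda_k)\le d\,\Psi(V_p)\qquad\text{and}\qquad
-t_q(\mu-\lambda_k)\le d\,\Psi(V_q).
\]
Add these and divide by $d$.
\end{proof}

When $y$ is constant and the classes are single nodes, this says that $\lambda_n$
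is at most the sum of the two largest degrees, a familiar consequence of the
bound of Anderson and Morley \cite{AnMo}.

\section{Examples}

The one estimate made in \eqref{EQ:MAIN} can be tight on both kinds of edges at
once, and the constant $c$ in Theorem \ref{THM:MAIN} cannot be increased.

\begin{example}
The cycle with nodes $1,2,3,4$ has Laplacian eigenvalues $0,2,2,4$. Take $k=3$
and $y=(1,1,-1,-1)$, so that $c=1$. Each of $G_y^+$ and $G_y^-$ is a single edge,
and each of the four nodes has expansion exactly $1$. Any larger value of $c$
would therefore allow $a+b=4>k$. For these four classes the maximizer is
$x=(1,-1,1,-1)$, with $\mu=4$, and we can take $V_1=\{1\}$. In \eqref{EQ:MAIN}, the
edge $12$ of $G_y^+$ contributes $2$, and the edge $14$, on which $y$ changes
sign, contributes $0$.
\end{example}

Corollary \ref{COR:TWO} can be tight even when the two expansions are far apart.

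\begin{example}
The complete graph $K_n$ has $\lambda_2-\lambda_1=n$. Take $k=1$ and $y$ constant,
and split the nodes into two classes of sizes $s$ and $n-s$, where $0<s<n$. Their
expansions are $n-s$ and $s$, so Corollary \ref{COR:TWO} holds with equality for
every $s$. Twice the larger expansion equals the gap only when $s=n/2$.
\end{example}

\end{document}
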